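\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\J}{\mathcal J}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frob}{Frob}

\begin{document}
\title{Cliques in Paley graphs and modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A formula of Evans, Pulham and Sheehan from 1981 gives the number of cliques of order four in a Paley graph. We determine the numbers of cliques of orders five and six in every Paley graph. They are polynomials in the number of vertices and the Frobenius traces of six newforms of weights 2 to 5 and level dividing 32. One of these forms enters through its symmetric square, which we identify by means of finite field versions of the product formulas of Clausen and Bailey. For cliques of any fixed order $r\ge4$ we also find the second term of the asymptotic count. It follows that all large Paley graphs have fewer $r$-cliques than are expected in a random graph if and only if $r\le 10$.
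\end{abstract}
\maketitle

\section{Introduction}

\subsection{Paley graphs}
Paley graphs have long served as explicit substitutes for random graphs, especially in Ramsey theory. Throughout, $q\equiv1\pmod 4$ is a power of a prime $p$. The Paley graph $P_q$ has vertex set $\F_q$, and two vertices are adjacent when their difference is a nonzero square. Denote by $\K_r(q)$ the number of complete subgraphs of order $r$ in $P_q$. Since $P_q$ is self-complementary, $\K_r(q)=0$ implies that the Ramsey number $R(r,r)$ exceeds $q$. This is the source of the bounds $R(4,4)\ge18$ of Greenwood and Gleason \cite{GG} and $R(6,6)\ge102$ of Kalbfleisch \cite{Kalb}.

For fixed $r$, Weil's bound shows that $\K_r(q)$ is asymptotic to $\binom qr2^{-\binom r2}$, the expected count in a random graph of edge density $\frac12$; see \cite{BT} by Bollob\'as and Thomason and \cite{Wage} by Wage. Exact values are harder to obtain. It is elementary that $\K_3(q)=q(q-1)(q-5)/48$. The next case involves the decomposition of $p$ into two squares.

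\begin{theorem}[Evans--Pulham--Sheehan \cite{EPS}]\label{thm:EPS}
If $p=x^2+y^2$ is prime and $y$ is even, then
$$\K_4(p)=\frac{p(p-1)}{4!\,2^6}\left((p-9)^2-4y^2\right).$$
\end{theorem}

This was extended to prime powers by Atanasov, Budden, Lambert, Murphy and Penland \cite{ABLMP} and by Dawsey and McCarthy \cite{DM}. The latter also treated higher power residues, using hypergeometric functions over finite fields. There are analogues for Peisert graphs by Bhowmik and Barman \cite{BB} and for Paley digraphs by McCarthy and Springfield \cite{McS}. In \cite{KTVZ}, Kiritchenko, Tsfasman, Vl\u{a}du\c{t} and Zakharevich approach quadruples of residues through a K3 surface. All of these formulas concern subgraphs on at most four vertices. To our knowledge, $\K_r(q)$ has not been determined for any $r\ge5$.

\subsection{The purpose of this paper}
Our first goal is to determine $\K_5(q)$ and $\K_6(q)$ for all $q$. Let $f$ be a newform of weight $k$, character $\chi$ and $2$-power level, and let $\alpha,\beta$ be the roots of $X^2-a_p(f)X+\chi(p)p^{k-1}$. For $q=p^m$ we call $\alpha^m+\beta^m$ the \emph{trace of $f$ at $q$}. When $q=p$ it is the Fourier coefficient $a_p(f)$. We reserve six letters for the traces at $q$ of the following forms, listed with their labels in \cite{LMFDB}. Here $w=e^{2\pi i\tau}$.
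$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|l|}
\hline
\text{trace}&\text{newform}&\text{weight}&\text{expansion}\\ \hline
h&f_{32.2.a.a}&2&\eta(4\tau)^2\eta(8\tau)^2\\
a&f_{16.3.c.a}&3&\eta(4\tau)^6\\
e&f_{32.3.c.a}&3&w+4iw^3+2w^5-8iw^7+\cdots\\
b&f_{8.4.a.a}&4&\eta(2\tau)^4\eta(4\tau)^4\\
d&f_{32.4.a.a}&4&w-8w^3-10w^5-16w^7+\cdots\\
c&f_{16.5.c.a}&5&w-8\sqrt{-3}\,w^3+18w^5+\cdots\\ \hline
\end{array}
$$
As $q\equiv1\pmod4$, all six traces are integers. The first two forms have complex multiplication by $\Q(i)$, and $a=h^2-2q$. In this notation the last factor in Theorem \ref{thm:EPS} is $p^2-20p+81+a$.

\begin{theorem}\label{thm:K5}
For every prime power $q\equiv1\pmod4$,
$$\K_5(q)=\frac{q(q-1)}{5!\,2^{10}}\Big(q^3-54q^2+866q-3639+6(q-19)a-15b\Big).$$
\end{theorem}

\begin{theorem}\label{thm:K6}
For every prime power $q\equiv1\pmod4$,
\begin{multline*}
\K_6(q)=\frac{q(q-1)}{6!\,2^{15}}\Big(q^4-119q^3+4436q^2-84679q+418545+7(3q^2-212q+3235)a\\
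-105(q-47)b+105a^2+70c+252hd+360e^2\Big).
\end{multline*}
\end{theorem}

\subsection{An example}
Inserting Fourier coefficients into these formulas gives the following values.
$$
\begin{array}{|r|rrrrrr|rr|}
\hline
q&h&a&e&b&d&c&\K_5(q)&\K_6(q)\\ \hline
5&-2&-6&2&-2&-10&18&0&0\\
9&-6&18&2&-38&10&-30&0&0\\
13&6&10&-14&22&-50&178&0&0\\
17&2&-30&18&50&-30&-126&0&0\\
29&-10&42&-14&198&-34&-1422&0&0\\
37&-2&-70&-30&-162&310&530&0&0\\
41&10&18&-14&-198&410&162&205&0\\
97&18&130&-14&-478&-110&-1598&41904&10864\\
101&-2&-198&-94&1566&-1098&-4590&36360&0\\ \hline
\end{array}
$$
The last row recovers Kalbfleisch's bound $R(6,6)\ge102$ from a polynomial relation among the $101$st coefficients of six newforms.

\subsection{Main results on character sums and asymptotics}
Let $\phi$ be the quadratic character of $\F_q$. For $t\in\F_q^\times$ consider the hypergeometric character sum
$$F_k(t):=\sum_{t_1\cdots t_k=t}\phi(1-t_1)\cdots\phi(1-t_k).$$
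The last two terms in Theorem \ref{thm:K6} come from the following evaluations.

\begin{theorem}\label{thm:sums}
For every prime power $q\equiv1\pmod4$ the following hold.
\begin{itemize}
\item[i)] $F_5(1)=hd$.
\item[ii)] $\displaystyle\sum_{t\in\F_q^\times}\phi(1-t)F_2(t)F_3(t)=e^2-q^2+2q+1$.
\end{itemize}
\end{theorem}

Part i) is close to known results. It combines a theorem of Allen, Grove, Long and Tu \cite{AGLT} with a case of Whipple's well-poised transformation, whose finite field analogue is due to McCarthy \cite{McC}. All the upper parameters coincide in our case, and we give a direct proof. Part ii) appears to be new. Note that $e^2-q^2$ is the trace at $q$ of the symmetric square of $f_{32.3.c.a}$.

Our second goal is to treat cliques of arbitrary order.

\begin{theorem}\label{thm:asym}
For fixed $r\ge4$ and all prime powers $q\equiv1\pmod4$,
$$\K_r(q)=\binom qr2^{-\binom r2}\left(1+\binom{r+1}4\left(\frac{r-3}5\cdot\frac aq-3\right)\frac1q+O_r\big(q^{-3/2}\big)\right).$$
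\end{theorem}

By Theorem \ref{thm:K5}, the error term cannot be improved for $r=5$.

\begin{cor}\label{cor:bias}
If $4\le r\le10$, then $\K_r(q)<\binom qr2^{-\binom r2}$ for all large $q$. If $r\ge11$, then the primes with $\K_r(p)>\binom pr2^{-\binom r2}$ have density $\frac1\pi\arccos\frac{15}{2r-6}$ among the primes $p\equiv1\pmod4$.
\end{cor}

\subsection{Geometric perspective}
An ordered $r$-clique together with $\infty$ defines a point of the moduli space $M_{0,r+1}$ of $r+1$ points on $\PP^1$. Counting cliques amounts to counting points on an abelian cover of $M_{0,r+1}$ of exponent $2$. The characters of the covering group correspond to graphs on $r+1$ vertices in which all degrees and the number of edges are even. Vertices of degree $0$ or $2$ can be summed out, so new contributions come only from graphs of minimum degree at least $4$. There is one such graph on five vertices, one on six, and there are four on seven. They give rise, in this order, to $a$, to $b$, and to $c$, $a^2$, $hd$, $e^2$. In a related setting, Crump \cite{Crump} observed coefficients of modular forms in permanents modulo $p$ attached to certain $4$-regular graphs. We leave the exact value of $\K_7(q)$ open.

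\medskip

Section \ref{sec:prelim} collects the facts we need on hypergeometric functions and their modularity, and \S\ref{sec:sums} contains the proof of Theorem \ref{thm:sums}. In \S\ref{sec:graphs} we attach character sums to graphs and evaluate them for all graphs on at most seven vertices, which gives Theorems \ref{thm:K5} and \ref{thm:K6}. The sums for larger graphs are bounded in \S\ref{sec:asym}, where we prove Theorem \ref{thm:asym} and Corollary \ref{cor:bias}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hypergeometric functions over finite fields}
Every character of $\F_q^\times$, including the trivial character $\eps$, is given the value $0$ at $0$. Fix a character $\psi$ of order $4$ and a nontrivial additive character $\theta$. We have $\phi(-1)=1$. Also $\psi(-1)=\psi(4)=\phi(2)$, because $-4=(1+\sqrt{-1})^4$. Let $\delta$ be the characteristic function of $0$.

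The Gauss sums $g(A)=\sum_xA(x)\theta(x)$ satisfy $g(\eps)=-1$ and
\begin{equation}\label{eq:gauss}
g(A)g(\ol A)=A(-1)q\quad(A\ne\eps),\qquad g(A)g(A\phi)=\ol A(4)g(A^2)g(\phi).
\end{equation}
If $A_1,\dots,A_m$ are not all trivial and $A$ is their product, then
\begin{equation}\label{eq:jacobi}
J(A_1,\dots,A_m):=\sum_{x_1+\cdots+x_m=1}\ \prod_iA_i(x_i)=\frac{A(-1)}q\,g(A_1)\cdots g(A_m)g(\ol A).
\end{equation}
For a function $f$ on $\F_q^\times$ we write $\widehat f(\chi)=\sum_tf(t)\chi(t)$. Besides $F_k$ we use
$$V(t):=\sum_{t_1t_2=t}\psi(1-t_1)\psi(1-t_2),\qquad H(t):=\sum_{t_1t_2t_3=t}\phi(1-t_1)\psi(1-t_2)\ol\psi(1-t_3).$$
The function $H$ is real. We have $\widehat F_k(\chi)=J(\chi,\phi)^k$ and $\widehat V(\chi)=J(\chi,\psi)^2$, and by \eqref{eq:jacobi},
\begin{equation}\label{eq:Hhat}
\widehat H(\chi)=\frac{\chi\psi(-1)}{q\,g(\phi)}\,g(\chi)^3g(\ol\chi\phi)g(\ol\chi\psi)g(\ol{\chi\psi}).
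\end{equation}
Up to normalization these are hypergeometric functions in the sense of Greene \cite{Greene}. In the notation of \cite{FLRST}, $F_k$ is the function ${}_k\PP_{k-1}$ with upper parameters $\phi$ and lower parameters $\eps$, and $\psi(-1)V$ is ${}_2\PP_1$ with parameters $\ol\psi,\ol\psi;\eps$.

Observe that $F_2(t)=\sum_x\phi(x(x-1)(x-t))$. So for $t\ne0,1$, $-F_2(t)$ is the trace of Frobenius on the Legendre curve $E_t:y^2=x(x-1)(x-t)$. From the definitions,
\begin{equation}\label{eq:basic}
F_k(1/t)=\phi(t)F_k(t),\qquad F_2(1-t)=F_2(t),\qquad F_2(1)=-1,\qquad \sum_{t\ne0}F_2(t)=1.
\end{equation}
Put $\J:=J(\psi,\phi)$, so that $|\J|^2=q$. The curve $E_{-1}$ corresponds to $f_{32.2.a.a}$, and we have
\begin{equation}\label{eq:J}
\J+\ol\J=\sum_x\phi(x)\phi(1-x^2)=F_2(-1)=-h,\qquad V(1)=\phi(2)\ol\J.
\end{equation}
In $V(y)=\sum_{x\ne0}\psi((1-x)(x-y)/x)$, the substitution $x\mapsto y(x-1)/(x-y)$ gives
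\begin{equation}\label{eq:euler}
\ol{V(y)}=\phi(1-y)V(y),\qquad y\ne0,1.
\end{equation}

We need two known transformations. The first is a case of the Clausen formula over finite fields, in the self-dual form given by Li, Long and Tu \cite[\S2.1]{LLT}.

\begin{theorem}[Evans--Greene \cite{EG}]\label{thm:clausen}
For $y\ne0,1$ we have $|V(y)|^2=\phi(1-y)F_3(y)+q$. Moreover, $F_3(1)=\J^2+\ol\J^2=a$.
\end{theorem}

The second is a case of Kummer's quadratic formula, see \cite{Greene} and \cite[\S9]{FLRST}:
\begin{equation}\label{eq:kummer}
F_2(t)=\phi(1-t)\,V\!\left(\frac{-4t}{(1-t)^2}\right),\qquad t\ne0,\pm1.
\end{equation}

The next two lemmas are cases of Whipple's quadratic transformation and of Bailey's product formula for the fourth Appell function \cite{Bailey}. General finite field versions are due to Greene \cite{Greene} and to Tripathi and Barman \cite{TB}, respectively; see also \cite{OS} by Otsubo and Senoue. We include proofs because we need the exceptional terms exactly.

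\begin{lemma}\label{lem:whipple}
For $t\ne0,1$,
$$F_3(t)=\phi(1-t)\,H\!\left(\frac{-4t}{(1-t)^2}\right)+q\,\delta(t+1).$$
\end{lemma}

\begin{proof}
Write $\delta$ for $\delta(t+1)$ and read indices modulo $3$. Let $\mathcal T$ be the set of triples $(t_1,t_2,t_3)$ with product $t$ and all $t_i\ne1$. It has $q^2-5q+7$ elements. Let
$$\mathcal Z=\{z\in(\F_q^\times)^3: z_1z_2z_3=t(1-t-z_1-z_2-z_3)\}.$$
Setting $z_i=t_i(1-t_{i+1})$ defines a map $\mathcal T\to\mathcal Z$, under which $\prod_i(1-t_i)=z_1z_2z_3/t$ and
$$t_i(1-z_{i+1})=t+z_i,\qquad t_i(t+z_{i+2})=t+z_iz_{i+2}.$$
Let $L\subset\mathcal Z$ be the union of the three lines $z_{i+1}=1$, $z_{i+2}=-t$. By the displayed relations, a point outside $L$ has at most one preimage. A point of $L$ has none, unless $t=-1$ and the point is $(1,1,1)$, which has $q-2$ preimages.

Rewrite the equation of $\mathcal Z$ as $z_3(z_1z_2+t)=t(1-t-z_1-z_2)$. The two brackets vanish at $q-1$ and $q-2$ points of $(\F_q^\times)^2$ respectively, and they have $2-\delta$ common zeros. Hence $\#\mathcal Z=q^2-2q+4-q\delta$. As $\#L=3q-3-2\delta$, we get $\#(\mathcal Z\smallsetminus L)=\#\mathcal T-(q-2)\delta$. So every point outside $L$ has exactly one preimage. The sum of $\phi(z_1z_2z_3/t)$ over each line is $0$, and therefore its sum over $L$ is $-2\delta$. It follows that
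$$F_3(t)=q\delta+\sum_{z\in\mathcal Z}\phi(1-t-z_1-z_2-z_3).$$

Replace $z_i$ by $(1-t)z_i$. The last sum becomes $\phi(1-t)H_0(-4t/(1-t)^2)$, where $H_0(y)$ is the sum of $\phi(z_0)$ over all nonzero $z_0,\dots,z_3$ with $z_0+\cdots+z_3=1$ and $-4z_1z_2z_3=yz_0$. Finally,
$$\widehat H_0(\chi)=\chi(-4)J(\chi,\chi,\chi,\ol\chi\phi)=\frac{\chi(-4)}q\,g(\chi)^3g(\ol\chi\phi)g(\ol\chi^2\phi).$$
This equals \eqref{eq:Hhat} by the second formula in \eqref{eq:gauss} with $A=\ol\chi\psi$. Thus $H_0=H$.
\end{proof}

For $X,Y\in\F_q^\times$ put
\begin{equation}\label{eq:Phi}
\Phi(X,Y):=\sum_{u,v\ne0}\phi(1-u-v)\,\phi\Big(1-\frac Xu-\frac Yv\Big)
=\frac1{(q-1)^2}\sum_{A,B}J(A,B,\phi)^2\,\ol A(X)\ol B(Y).
\end{equation}

\begin{lemma}\label{lem:bailey}
For $s,t\ne0,1$ we have $F_2(s)F_2(t)=\Phi\big(st,(1-s)(1-t)\big)+q\,\delta(s-t)$.
\end{lemma}

\begin{proof}
Let $X=st$ and $Y=(1-s)(1-t)$. Apply the formula $g(\phi)\phi(z)=\sum_\alpha\phi(\alpha)\theta(\alpha z)$ to each of the three factors in
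$$F_2(s)F_2(t)=\sum_{x,y}\phi(xy)\,\phi\big((x-1)(y-1)\big)\,\phi\big((x-s)(y-t)\big).$$
With $\sigma=\alpha+\beta+\gamma$, the result is
$$g(\phi)^{-3}\sum_{\alpha,\beta,\gamma\ne0}\phi(\alpha\beta\gamma)\sum_{x,y}\theta\big(\sigma xy-(\beta+\gamma t)x-(\beta+\gamma s)y+\beta+\gamma st\big).$$
If $\sigma\ne0$, the inner sum is $q\,\theta((\alpha\beta+\alpha\gamma X+\beta\gamma Y)/\sigma)$. Write $(\alpha,\beta,\gamma)=\kappa(v,u,-1)$ and sum over $\kappa$. These terms then contribute
$$\sum_{u,v\ne0}\phi(uv)\,\phi(u+v-1)\,\phi(uv-vX-uY)=\Phi(X,Y).$$
If $\sigma=0$, the inner sum vanishes unless $s=t$ and $\beta=-\gamma t$. In that case it is $q^2\theta(\gamma t(t-1))$, while $\phi(\alpha\beta\gamma)=\phi(\gamma t(t-1))$. These terms contribute $q\,\delta(s-t)$.
\end{proof}

\subsection{Character sums and Galois representations}\label{ss:galois}
We view $M_{0,n}$ as the scheme of $n$-tuples of distinct points of $\PP^1$ beginning with $0,1,\infty$. By Knudsen \cite{Knudsen}, it is the complement of a relative normal crossings divisor in a smooth proper $\Z$-scheme. Let $u$ be a unit on $M_{0,n}$. Over $\Z[i,1/2]$, the $2$-adic quartic Kummer sheaf of $u$ is tame along this divisor. Its cohomology sheaves with compact support are therefore lisse on $\operatorname{Spec}\Z[i,1/2]$, see \cite[\S4.7]{Katz}.

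By the trace formula, there is a virtual representation $\rho_u$ of $\operatorname{Gal}(\ol\Q/\Q(i))$, unramified outside $2$, such that
\begin{equation}\label{eq:trace}
\sum_{x\in M_{0,n}(\F_q)}\psi(u(x))=\Tr\rho_u(\Frob_\wp^m).
\end{equation}
Here $\wp$ is an odd prime of $\Z[i]$, $\F_q$ is the extension of degree $m$ of its residue field, and $\psi$ is the quartic residue symbol. By Deligne \cite{WeilII}, the absolute value of each eigenvalue of $\Frob_\wp$ is an integral power of $N(\wp)^{1/2}$.

\subsection{Modularity}
For prime $q$, the first three identities below are due, in order, to Ahlgren and Ono \cite[Theorem 6]{AO}, to McCarthy and Papanikolas \cite[\S1 and \S5]{MP}, and to Allen, Grove, Long and Tu \cite[\S2.2]{AGLT}.

\begin{prop}\label{prop:modular}
For every prime power $q\equiv1\pmod4$,
\begin{align}
F_4(1)&=-b-q,\label{eq:b}\\
\sum_{t\ne0,1}\psi\Big(\frac t{t-1}\Big)F_2(t)&=e,\label{eq:e}\\
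\sum_{t\ne0,1}\psi(t)\phi(1-t)F_3(t)&=-d-q,\label{eq:d}\\
\sum_{t\ne0,1}\phi(t(t-1))F_2(t)^3&=2c+2qa.\label{eq:c}
\end{align}
\end{prop}

\begin{proof}
We first prove \eqref{eq:c} for $q=p$. For an elliptic curve $E/\F_p$ with Frobenius trace $a_E$, put $\sigma(E)=a_E^3-2pa_E$. This is the trace on the symmetric cube of $H^1$. Let $\Gamma$ be $\Gamma_1(4)$ or $\Gamma(4)$, and let $Y_\Gamma$ be the corresponding geometrically connected fine moduli curve over $\F_p$. Since $p\equiv1\pmod4$, the Eichler--Shimura--Deligne theory \cite{Deligne} gives
$$\sum_{E\in Y_\Gamma(\F_p)}\sigma(E)=-\nu_\Gamma-\Tr\big(T_p\mid S_5(\Gamma)\big),$$
where $\nu_\Gamma$ is the number of regular cusps, equal to $2$ and $6$ respectively.

The space $S_5(\Gamma_1(4))$ is spanned by one newform; let $\mu$ be its $p$th coefficient. The space $S_5(\Gamma(4))\cong S_5(\Gamma_0(16),(\frac{-4}{\cdot}))$ has dimension $5$. It is spanned by three oldforms coming from level $4$ and the two conjugates of $f_{16.5.c.a}$. So the two traces are $\mu$ and $3\mu+2c$.

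The universal curve $y^2+xy+sy=x^3+sx^2$ over $Y_{\Gamma_1(4)}$ is $2$-isogenous to $E_{1-16s}$. Next, $E_t$ has all its $4$-torsion rational exactly when $t$ and $t-1$ are squares. Each such $t$ accounts for four points of $Y_{\Gamma(4)}(\F_p)$, and every point arises in this way. Therefore
$$\sum_{t\ne0,1}\sigma(E_t)=-2-\mu,\qquad \sum_{t\ne0,1}(1+\phi(t))(1+\phi(t-1))\sigma(E_t)=-6-3\mu-2c.$$
By \eqref{eq:basic}, the sums of $\sigma(E_t)$, of $\phi(t)\sigma(E_t)$ and of $\phi(t-1)\sigma(E_t)$ are equal. Hence $\sum_t\phi(t(t-1))\sigma(E_t)=-2c$. Now $F_2(t)^3=-\sigma(E_t)+2pF_2(t)$ and $\sum_t\phi(t(t-1))F_2(t)=F_3(1)=a$. This gives \eqref{eq:c}.

It remains to pass from primes to prime powers. Write out $F_k$ using the partial products $t_1,t_1t_2,\dots$ as variables, and sort the terms according to which variables coincide with each other or with $1$. Each left hand side becomes a finite sum of expressions \eqref{eq:trace}. So both sides of each identity are values at $\Frob_\wp^m$ of virtual characters of $\operatorname{Gal}(\ol\Q/\Q(i))$ unramified outside $2$. These characters agree at $\Frob_\wp$ for almost all $\wp$ of degree one. By the Chebotarev density theorem they are equal. The other choice of $\psi$ is covered by complex conjugation.
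\end{proof}

\section{Two hypergeometric character sums}\label{sec:sums}

\subsection{A proof of Theorem \ref{thm:sums}, i)}
By \eqref{eq:basic},
$$F_5(1)=\sum_{t\ne0}F_3(t)F_2(1/t)=\sum_{t\ne0}\phi(t)F_2(t)F_3(t).$$
The term $t=1$ is $-a$. By \eqref{eq:J} and Lemma \ref{lem:whipple}, the term $t=-1$ is
$$-h\big(\phi(2)H(1)+q\big)=H(1)\big(V(1)+\ol{V(1)}\big)-qh.$$
For the other $t$ put $y=-4t/(1-t)^2$. By \eqref{eq:kummer} and Lemma \ref{lem:whipple} the summand is $\phi(y)H(y)V(y)$, and each $y\ne0,1$ occurs $1+\phi(1-y)$ times. In view of \eqref{eq:euler},
\begin{equation}\label{eq:F5}
F_5(1)=-a-qh+\Xi+\ol\Xi,\qquad\text{where}\quad \Xi:=\sum_{y\ne0}\phi(y)H(y)V(y)=\frac1{q-1}\sum_\chi\widehat H(\chi)\widehat V(\ol\chi\phi).
\end{equation}

From \eqref{eq:jacobi} we obtain $\J=\psi(-1)g(\psi)^2/g(\phi)$ and
\begin{align*}
\widehat V(\ol\chi\phi)&=q^{-2}g(\psi)^2g(\ol\chi\phi)^2g(\chi\psi)^2,\\
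J(\chi,\phi)^3J(\ol\chi\psi,\phi)&=\psi(-1)q^{-2}g(\chi)^3g(\ol\chi\phi)^3g(\ol\chi\psi)g(\chi\psi).
\end{align*}
Together with \eqref{eq:Hhat}, these give
$$\widehat H(\chi)\widehat V(\ol\chi\phi)=\frac{\chi\psi(-1)g(\chi\psi)g(\ol{\chi\psi})}q\cdot\J\, J(\chi,\phi)^3J(\ol\chi\psi,\phi).$$
The fraction equals $1$ unless $\chi=\ol\psi$. In that case it equals $1/q$, and the remaining factor is $-q\ol\J^2$. Hence, by \eqref{eq:d},
$$\Xi=\J\sum_{t\ne0}\psi(t)\phi(1-t)F_3(t)+\ol\J^2=-\J(d+q)+\ol\J^2.$$
So $\Xi+\ol\Xi=h(d+q)+a$, and \eqref{eq:F5} becomes $F_5(1)=hd$. \qed

\subsection{A proof of Theorem \ref{thm:sums}, ii)}
Denote the sum in question by $Z$. We evaluate
$$W:=\sum_{y\ne0}V(y)\ol{V(y)}F_2(1/y)$$
in two ways. The first uses the Clausen formula. By \eqref{eq:basic}, the product $\phi(1-y)F_3(y)$ is invariant under $y\mapsto1/y$. So Theorem \ref{thm:clausen}, \eqref{eq:basic} and \eqref{eq:J} give
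\begin{equation}\label{eq:W1}
W=Z+q\sum_{y\ne0,1}F_2(y)+|V(1)|^2F_2(1)=Z+q.
\end{equation}

For the second, orthogonality of characters gives
$$W=\frac1{(q-1)^2}\sum_{A,B}J(A,\psi)^2J(B,\ol\psi)^2J(AB,\phi)^2.$$
By \eqref{eq:gauss} and \eqref{eq:jacobi}, the summand equals
$$\frac{\big(g(A)g(B)g(\ol{AB}\phi)\big)^2}q\cdot\frac{\big(g(\ol{A\psi})g(\ol B\psi)g(AB)\big)^2}{q^2}.$$
Now apply \eqref{eq:jacobi} to each of the two fractions. We find that the summand is
\begin{equation}\label{eq:regroup}
J(A,B,\phi)^2J(\ol{A\psi},\ol B\psi)^2,
\end{equation}
except when $(A,B)=(\ol\psi,\psi)$. For this pair the summand is $1$, whereas \eqref{eq:regroup} is $q^2(q-2)^2$. The resulting correction to $W$ is
$$\frac{1-q^2(q-2)^2}{(q-1)^2}=1+2q-q^2.$$

Writing $X=st$ and $Y=(1-s)(1-t)$, we have
$$J(\ol{A\psi},\ol B\psi)^2=\sum_{s,t\ne0,1}\psi(Y/X)\,\ol A(X)\ol B(Y).$$
It follows from \eqref{eq:Phi}, Lemma \ref{lem:bailey} and the complex conjugate of \eqref{eq:e} that
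\begin{align*}
W-(1+2q-q^2)&=\sum_{s,t\ne0,1}\psi(Y/X)\,\Phi(X,Y)\\
&=\bigg(\sum_{t\ne0,1}\psi\Big(\frac{1-t}t\Big)F_2(t)\bigg)^2-q\sum_{t}\phi(t(1-t))=e^2+q.
\end{align*}
Comparison with \eqref{eq:W1} gives $Z=e^2-q^2+2q+1$. \qed

\section{Character sums associated to graphs}\label{sec:graphs}

\subsection{Admissible graphs}
Represent $x\in\F_q$ by the vector $(x,1)$ and $\infty$ by $(1,0)$. For $x,y\in\PP^1(\F_q)$ let $C(x,y)$ be the value of $\phi$ on the determinant of the two vectors. Thus $C$ is Paley's symmetric conference matrix: it vanishes on the diagonal, and $C(x,y)=\phi(x-y)$, $C(x,\infty)=1$ for $x,y\in\F_q$. It satisfies
\begin{equation}\label{eq:conf}
\sum_{z\in\PP^1(\F_q)}C(x,z)C(z,y)=0,\qquad x\ne y.
\end{equation}
For a simple graph $G$ and a map $v\mapsto x_v$ from its vertices to $\PP^1(\F_q)$, let $C_G(x)$ be the product of $C(x_u,x_v)$ over the edges $uv$ of $G$.

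\begin{definition}
A graph $G$ on $n\ge3$ vertices is \emph{admissible} if all its degrees are even and it has an even number of edges. For such a graph put
$$S(G):=\frac1{q^3-q}\sum_{x\text{ injective}}C_G(x).$$
\end{definition}

An element $\gamma\in GL_2(\F_q)$ multiplies $C(x,y)$ by $\phi(\det\gamma)s_\gamma(x)s_\gamma(y)$, for certain signs $s_\gamma(x)$. So for admissible $G$ the function $C_G$ is invariant under $PGL_2(\F_q)$. This is an instance of the duality between Euler graphs and switching classes, see \cite{MS} by Mallows and Sloane. In particular, $S(G)$ is the sum of $C_G(x)$ over the injective maps that send three chosen vertices to $0,1,\infty$.

\begin{lemma}\label{lem:reduce}
Let $G$ be admissible on $\{1,\dots,n\}$, where $n\ge4$.
\begin{itemize}
\item[i)] If the vertex $n$ is isolated, then $S(G)=(q+2-n)S(G-n)$.
\item[ii)] If the neighbors of $n$ are $1$ and $2$, then $S(G)=-\sum_{j=3}^{n-1}S(G_j)$. Here $G_j$ is the admissible graph obtained from $G-n$ by adding the edges $1j$ and $2j$ modulo $2$.
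\item[iii)] Let $\Sigma$ be the sum of $C_G(x)$ over all maps, injective or not, that send three chosen vertices to $0,1,\infty$. Then $\Sigma=\sum_\pi S(G/\pi)$. Here $\pi$ runs over the partitions of the vertices into independent sets with the chosen vertices in different blocks, and $G/\pi$ is the quotient graph with its edges counted modulo $2$.
\end{itemize}
\end{lemma}

\begin{proof}
In i) there are $q+2-n$ choices for $x_n$. In ii), by \eqref{eq:conf}, the sum over $x_n\notin\{x_1,\dots,x_{n-1}\}$ is minus the sum over $x_n\in\{x_3,\dots,x_{n-1}\}$. For iii), sort the maps by their fibers.
\end{proof}

Let $U_k$ be the sum of $S(G)$ over all admissible graphs on $\{1,\dots,k\}$ without isolated vertices.

\begin{prop}\label{prop:master}
For $r\ge3$ we have $\K_r(q)=\dfrac{q(q-1)}{r!\,2^{\binom r2}}\,N_{r+1}$, where
$$N_n:=\prod_{j=2}^{n-2}(q-j)+\sum_{k=4}^n\binom nkU_k\prod_{j=k-1}^{n-2}(q-j).$$
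\end{prop}

\begin{proof}
With $x$ running over the $r$-tuples of distinct elements of $\F_q$,
$$r!\,2^{\binom r2}\K_r(q)=\sum_x\prod_{i<j}\big(1+\phi(x_i-x_j)\big)=\sum_{G'}\sum_xC_{G'}(x),$$
where $G'$ runs over all graphs on $\{1,\dots,r\}$. If $G'$ has an odd number of edges, then multiplying $x$ by a nonsquare shows that the inner sum is $0$. Otherwise join a new vertex, placed at $\infty$, to the vertices of odd degree. This gives every admissible graph $G$ on $\{1,\dots,r+1\}$ exactly once, and the inner sum is $q(q-1)S(G)$. Now remove isolated vertices by Lemma \ref{lem:reduce}, i). The only admissible graph on three vertices is the empty one, for which $S=1$.
\end{proof}

The same bijection shows that there are $2^{\binom{n-1}2-1}$ admissible graphs on $\{1,\dots,n\}$. Hence the numbers of those without isolated vertices are
\begin{equation}\label{eq:mass}
3,\quad16,\quad370,\quad13352\qquad\text{for }n=4,5,6,7.
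\end{equation}

\subsection{Graphs on at most six vertices -- a proof of Theorem \ref{thm:K5}}\label{ss:six}
We write a graph as a union of edge-disjoint cycles. For example, $(125)(134)$ consists of two triangles sharing the vertex $1$. We write $G\vee G'$ for the join, and $\ol K_m$ for the empty graph on $m$ vertices.

In the table below, $\#$ is the number of labelings $n!/|\operatorname{Aut}G|$. The graphs are pairwise non-isomorphic, and these numbers add up to those in \eqref{eq:mass}. So the list is complete. The fourth column shows $G_3,\dots,G_{n-1}$ with isolated vertices omitted, and the last column follows from it by Lemma \ref{lem:reduce}, i) and ii).
$$
\renewcommand{\arraystretch}{1.15}
\begin{array}{|c|l|r|l|l|}
\hline
n&G&\#&G_3,\dots,G_{n-1}&S(G)\\ \hline
4&Q=(1324)&3&\text{empty}&-1\\ \hline
5&B=(125)(134)&15&Q,Q&2\\
&K_5&1&&a\\ \hline
6&A_1=(134526)&60&Q,B,Q&2q-8\\
&A_2=(126)(345)&10&B,B,B&-6\\
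&A_3=(1324)(1526)&15&Q,Q,Q&3q-9\\
&A_4=(126)(13245)&180&Q,B,B&q-7\\
&A_5=(126)(1324)(345)&90&B,B,K_5&-4-a\\
&A_6=\ol K_2\vee C_4&15&&-4-b\\ \hline
\end{array}
$$

Two entries remain to be justified. First, $S(K_5)=\sum_t\phi(t(t-1))F_2(t)=F_3(1)=a$.

Next consider a $k$-cycle joined to two further vertices, adjacent or not. Place these two vertices at $0$ and $\infty$, and put $x_1=x_{k+1}=1$ on the cycle. Then
\begin{equation}\label{eq:wheel}
\Sigma=\sum_{x_2,\dots,x_k\ne0}\ \prod_{i=1}^k\phi\Big(1-\frac{x_{i+1}}{x_i}\Big)=F_k(1).
\end{equation}
In the octahedron $A_6$, identifying one pair of opposite vertices of $C_4$ gives $Q$ and an isolated vertex. Identifying both pairs gives $\ol K_4$. So Lemma \ref{lem:reduce}, iii) reads
$$F_4(1)=S(A_6)-2(q-3)+(q-2),$$
and $S(A_6)=-4-b$ by \eqref{eq:b}.

Adding up the table, we get
\begin{equation}\label{eq:U456}
U_4=-3,\qquad U_5=30+a,\qquad U_6=345q-2355-90a-15b.
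\end{equation}
Therefore
\begin{align*}
N_6&=(q-2)(q-3)(q-4)-45(q-3)(q-4)+6(q-4)(30+a)+U_6\\
&=q^3-54q^2+866q-3639+6(q-19)a-15b.
\end{align*}
This proves Theorem \ref{thm:K5}. \qed

\subsection{Graphs on seven vertices -- a proof of Theorem \ref{thm:K6}}\label{ss:seven}
Suppose an admissible graph on seven vertices has minimum degree at least $4$. Then its complement is a disjoint union of cycles and isolated vertices, with an odd number of edges. The cycles are $C_3$, $C_3+C_4$, $C_5$ or $C_7$, so the graph is one of
$$D_1=K_4\vee\ol K_3,\qquad D_2=\ol K_3\vee2K_2,\qquad D_3=K_2\vee C_5,\qquad D_4=\ol C_7.$$

\begin{prop}\label{prop:D}
We have
\begin{align*}
S(D_1)&=2c+(11-q)a,& S(D_2)&=a^2-2q^2-2q+24,\\
S(D_3)&=hd+5a+10,& S(D_4)&=e^2-q^2+21.
\end{align*}
\end{prop}

\begin{proof}
In each case we apply Lemma \ref{lem:reduce}, iii) and the table of \S\ref{ss:six}.

For $D_1$, choose three vertices of $K_4$. Then $\Sigma$ is the sum \eqref{eq:c}. Identifying two vertices of $\ol K_3$ gives $K_5$ and an isolated vertex, and identifying all three gives $K_5$. Hence
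$$2c+2qa=S(D_1)+3(q-4)a+a.$$

For $D_2$, choose the vertices of $\ol K_3$. Then $\Sigma=S(K_5)^2$. There are four ways to identify one pair of vertices of $2K_2$, each giving $A_3$. There are two ways to identify two pairs, each giving $\ol K_5$. Hence
$$a^2=S(D_2)+4(3q-9)+2(q-2)(q-3).$$

For $D_3$ we have $\Sigma=F_5(1)$ by \eqref{eq:wheel}. There are five ways to identify one pair of vertices of $C_5$, each giving $A_5$. There are five ways to identify two pairs, each giving $B$. By Theorem \ref{thm:sums}, i),
$$hd=S(D_3)+5(-4-a)+10.$$

For $D_4$, take $\Z/7\Z$ as vertex set, with $i$ adjacent to $i\pm1$ and $i\pm2$. Put $(x_2,x_1,x_5)=(0,1,\infty)$, $x_4=s$ and $x_6=t$. The sums over $x_3$ and $x_0$ are $F_2(s)$ and $F_2(t)$, where $F_2(0)$ is to be read as $-1$. So
$$\Sigma=\sum_{t\in\F_q}\phi(1-t)F_2(t)\sum_{s\ne0}F_2(s)\phi(1-t/s).$$
The inner sum is $F_3(t)$ if $t\ne0$, and it is $1$ if $t=0$. By Theorem \ref{thm:sums}, ii), $\Sigma=e^2-q^2+2q$.

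The relevant partitions are the matchings of the path $1,4,0,3,6,2$. Each of the five matchings of size one gives $A_4$. The matchings $\{14,03\}$, $\{40,36\}$ and $\{03,62\}$ give $Q$ and an isolated vertex. The other three of size two give $B$, and the one of size three gives $Q$. Hence
$$e^2-q^2+2q=S(D_4)+5(q-7)-3(q-3)+6-1.$$
The four displayed equations give the stated values.
\end{proof}

Below is the full list for $n=7$, with the same conventions as before. The graphs are pairwise non-isomorphic and their labelings add up to $13352$, so the list is complete by \eqref{eq:mass}. To recognize the $G_j$, note that $A_1,A_2$ have $6$ edges, $A_3,A_4$ have $8$, $A_5$ has $10$ and $A_6$ has $12$. The two vertices of degree $4$ are adjacent in $A_4$ and not in $A_3$.
$$
\renewcommand{\arraystretch}{1.15}
\begin{array}{|l|r|l|l|}
\hline
G&\#&G_3,G_4,G_5,G_6&S(G)\\ \hline
(127)(13456)&1260&A_1,A_4,A_4,A_1&30-6q\\
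(1327)(3456)&630&Q,A_4,A_3,A_4&q^2-12q+35\\ \hline
(127)(234)(1356)&2520&A_1,A_4,A_5,A_4&26-4q+a\\
(1327)(145)(246)&1260&B,A_1,A_4,A_4&30-6q\\
(127)(1324)(456)&630&B,A_2,A_5,A_5&22-2q+2a\\
(127)(1324)(156)&420&B,B,A_4,A_4&30-6q\\ \hline
(1723456)(14635)&420&K_5,A_5,A_5,A_5&12+(7-q)a\\
(1726345)(13524)&1260&A_5,A_4,A_4,A_5&22-2q+2a\\
(1723645)(13524)&630&A_4,A_4,A_3,A_6&27-5q+b\\
(127)(135)(245)(346)&1260&A_5,A_5,A_4,A_6&19-q+2a+b\\
(127)(135)(146)(234)&840&A_4,A_4,A_5,A_5&22-2q+2a\\ \hline
(127)(1324)(156)(3546)&1260&A_5,A_5,A_6,A_6&16+2a+2b\\
(12345)(13524)(1627)&210&A_5,A_5,A_5,K_5&12+(7-q)a\\ \hline
D_1&35&&2c+(11-q)a\\
D_2&105&&a^2-2q^2-2q+24\\
D_3&252&&hd+5a+10\\
D_4&360&&e^2-q^2+21\\ \hline
\end{array}
$$
The first thirteen rows contribute $210\big(3q^2-215q+1450+(83-3q)a+21b\big)$. Adding the last four, we obtain
$$U_7=60q^2-45360q+317100+(19075-665q)a+4410b+105a^2+70c+252hd+360e^2.$$
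By Proposition \ref{prop:master},
$$N_7=(q-5)\Big((q-2)(q-3)(q-4)+35(q-3)(q-4)U_4+21(q-4)U_5+7U_6\Big)+U_7.$$
Substituting \eqref{eq:U456} gives Theorem \ref{thm:K6}. \qed

\begin{remark}
In the proof of Proposition \ref{prop:master} one may replace any of the factors $1+\phi(x_i-x_j)$ by $1-\phi(x_i-x_j)$. This only changes the signs with which the $S(G)$ occur. So the two tables also determine the number of induced copies in $P_q$ of every graph on at most six vertices.
\end{remark}

\section{Cliques of arbitrary order}\label{sec:asym}

\subsection{A bound for large graphs}
The trivial bound for an admissible graph on $k$ vertices is $S(G)=O(q^{k-3})$. The graphs $Q$ and $K_5$ save a factor $q$ over it. We now show that all larger graphs save more.

\begin{prop}\label{prop:bound}
If $G$ is admissible on $k\ge6$ vertices, none of them isolated, then $S(G)=O_k(q^{k-9/2})$.
\end{prop}

\begin{proof}
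For $k=6,7$ this follows from the tables and Deligne's bound for the traces. Let $k\ge8$. By induction and Lemma \ref{lem:reduce}, i), we have $S(G')=O(q^{k-5})$ for every nonempty admissible graph $G'$ on $k-1$ vertices. If $G$ has a vertex of degree $2$, then the graphs $G_j$ of Lemma \ref{lem:reduce}, ii) have at least $k-4$ edges, so $S(G)=O(q^{k-5})$.

We may thus assume that all degrees are at least $4$. Put $\widetilde S=(q^3-q)S(G)$. We use Weil's bound in the following form: if some point occurs exactly once among $z_1,\dots,z_{2m}$, then
\begin{equation}\label{eq:weil}
\sum_{z}\prod_{i=1}^{2m}C(z,z_i)=O_m(q^{1/2}).
\end{equation}
This remains true when boundedly many values of $z$ are omitted.

Suppose first that $G$ has three pairwise non-adjacent vertices $1,2,3$. Fix the other vertices at distinct points. We must bound the sum of $\varphi_1(x_1)\varphi_2(x_2)\varphi_3(x_3)$ over distinct $x_1,x_2,x_3$ outside these points, where $|\varphi_i|\le1$ and $\sum_z\varphi_i(z)=O(q^{1/2})$ by \eqref{eq:weil}. By inclusion and exclusion over the coincidences among $x_1,x_2,x_3$, this sum is $O(q^{3/2})$. Hence $\widetilde S=O(q^{k-3/2})$, as required.

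Now suppose there is no such triple. Let $I=\{1,2,3\}$, where $1$ and $2$ are chosen non-adjacent unless $G$ is complete. Let $I'$ be the set of the other $k-3$ vertices. For $A\subseteq I$, let $\nu(A)$ be the number of vertices of $I'$ with a neighbor in $A$. We claim that
\begin{equation}\label{eq:nu}
\nu(A)\ge2|A|-1.
\end{equation}
This is clear if $G$ is complete. Otherwise, every vertex of $I$ has at least two neighbors in $I'$, and $1$ and $2$ have at least three each. Moreover every vertex of $I'$ is adjacent to $1$ or $2$, so $\nu(I)=k-3\ge5$. This proves the claim.

For $j\in I'$ and an injective map $x:I\to\PP^1(\F_q)$, put $\varphi_j(z,x)=\prod_{i\in I,\ i\sim j}C(z,x_i)$ if $z\notin x(I)$, and $\varphi_j(z,x)=0$ otherwise. Apply the Cauchy--Schwarz inequality to the sum over the positions of the vertices of $I'$, and then drop the condition that these positions be distinct. We get
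$$|\widetilde S|^2\le(q+1)^{k-3}\sum_{x,x'}\ \prod_{j\in I'}\Big|\sum_z\varphi_j(z,x)\varphi_j(z,x')\Big|.$$
Given $A\subseteq I$, there are $O(q^{3+|A|})$ pairs $(x,x')$ with $\{i:x_i\notin x'(I)\}=A$. For such a pair, \eqref{eq:weil} applies to every $j$ with a neighbor in $A$. By \eqref{eq:nu}, these pairs contribute
$$O\big(q^{2k-3+|A|-\nu(A)/2}\big)=O\big(q^{2k-5/2}\big).$$
Hence $S(G)=O(q^{k-17/4})$.

It remains to improve the exponent by $\frac14$. The sum $S(G)$ has the form \eqref{eq:trace}. Fix $\wp$ and let $q=N(\wp)^m$. Then $S(G)=\sum_\gamma n_\gamma\gamma^m$, with distinct eigenvalues $\gamma$ and nonzero integers $n_\gamma$, and $\sum_\gamma|n_\gamma|$ is bounded independently of $\wp$. Since our estimate holds for all $m$, we have $|\gamma|\le N(\wp)^{k-17/4}$ for each $\gamma$. By \S\ref{ss:galois}, $|\gamma|$ is an integral power of $N(\wp)^{1/2}$. So $|\gamma|\le N(\wp)^{k-9/2}$, and the proposition follows.
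\end{proof}

\subsection{Proof of Theorem \ref{thm:asym} and Corollary \ref{cor:bias}}
For $q\ge r$, Proposition \ref{prop:master} can be rewritten as
$$\K_r(q)=\binom qr2^{-\binom r2}\left(1+\sum_{k=4}^{r+1}\binom{r+1}k\frac{U_k}{(q-2)(q-3)\cdots(q-k+2)}\right).$$
By Proposition \ref{prop:bound}, the terms with $k\ge6$ are $O_r(q^{-3/2})$. By \eqref{eq:U456}, those with $k=4,5$ add up to
$$-\frac3q\binom{r+1}4+\frac a{q^2}\binom{r+1}5+O_r(q^{-2}).$$
As $\binom{r+1}5=\frac{r-3}5\binom{r+1}4$, this proves Theorem \ref{thm:asym}.

Write $a=2q\cos\vartheta_q$ with $0\le\vartheta_q\le\pi$. The second term in Theorem \ref{thm:asym} is a positive constant times $\big((2r-6)\cos\vartheta_q-15\big)/q$. For $r\le10$ the numerator is at most $-1$, which gives the first assertion of Corollary \ref{cor:bias}. By Hecke \cite{Hecke}, the angles $\vartheta_p$ are uniformly distributed in $[0,\pi]$ as $p$ runs over the primes congruent to $1$ modulo $4$. This gives the second assertion. \qed

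\end{document}
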